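\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Tan}{\mathrm{Tan}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\crys}{\mathrm{crys}}
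\newcommand{\wt}{\mathrm{wt}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\rk}{\mathrm{rk}\,}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ext}{{\textstyle\bigwedge^*}}

\title{A short proof of the Khare--Ronchetti theorem\\
on the derived Hecke action at $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khare and Ronchetti proved, under conjectures of Leopoldt type, that the
derived diamond operators at $p$ act on ordinary cohomology through the dual of
a dual Selmer group, and generate it from its lowest degree. We give a shorter
proof. A derived diamond operator is a derivative of the differential of Hida's
complex. Differentiating a null-homotopy yields anticommutation relations, from
which generation follows by linear algebra, with no multiplicity one
assumption. The factorization is obtained by comparing two kernels, without
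obstruction theory.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $L$ be a number field. Leopoldt's conjecture at $p$ says that every
homomorphism $\OO_L^\times\to\Qp$ extends continuously to
$(\OO_L\otimes\Zp)^\times$. The arithmetic manifolds of $\mathrm{GL}_1/L$ are
unions of tori whose fundamental groups have finite index in $\OO_L^\times$. So
the conjecture also says that their cohomology is generated from degree $0$ by
cup products with classes that come from the local units.

Building on work of Hida \cite{Hida98} and Venkatesh \cite{Ven}, Khare and
Ronchetti \cite{KR} found a version of this equivalence for a split reductive
group $\mathrm G$ over $\Q$. The local units become a compact torus at $p$, the
cup products become \emph{derived diamond operators}, and Leopoldt's conjecture
becomes the smoothness of an ordinary deformation ring. The purpose of this
paper is to simplify the proof of their theorem.

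\subsection*{Main results}

Let $\mathrm G$ have rank $r$ and defect $l_0$, and let $\pi$ be a cuspidal
automorphic representation, ordinary at $p$, with Galois representation $\rho$.
The $\pi$-part of the cohomology of the associated arithmetic manifold $Y$ is a
graded vector space over a $p$-adic field $E$:
\[
M=M^0\oplus\dots\oplus M^{l_0},\qquad M^i=H^{q_0+i}(Y,E)_\pi,\qquad
\dim M^i=m\binom{l_0}{i}.
\]
The derived diamond operators make $M$ a module over $\ext V$, where
$V=\Hom(\mathrm T(\Zp),E)$ and $\mathrm T$ is a maximal split torus. Local
duality at $p$ gives a map $\Phi:V\to\Sel^\vee$, where $\Sel$ is the dual
adjoint Bloch--Kato Selmer group of $\rho$. Write $R$ and $R^{\crys}$ for the
ordinary and crystalline deformation rings of $\rho$, and $\TT$ for Hida's Hecke
algebra completed at $\pi$.

\begin{thm*}[{\cite[Theorems 8.5 and 8.8]{KR}}]
Make the standing assumptions {\rm(H1)--(H3)} of \S\ref{notation}.
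\begin{enumerate}
\item Suppose that $m=1$, that $R=\TT$, and that $\dim R=r-l_0$. Then
$R^{\crys}=E$, and the derived diamond action factors through $\ext\Phi$, to an
action of $\ext\Sel^\vee$ for which $M$ is free of rank one.
\item Suppose that $R$ is smooth of dimension $r-l_0$, or that the ordinary dual
Selmer group vanishes. Then $R^{\crys}=E$, the map $\Phi$ is surjective, the
derived diamond action factors through $\ext\Phi$, and
\[ \ext\Sel^\vee\otimes_E M^0\lra M \]
is an isomorphism. In particular $\ext\Sel^\vee$ acts faithfully, and the derived
diamond operators generate $M$ from $M^0$.
\item Under the hypotheses of {\rm(1)}, if the derived diamond operators generate
$M$ from $M^0$, then $R$ is smooth.
\end{enumerate}
\end{thm*}

The hypotheses of (1) and (3) are those used in \cite[\S8]{KR}. There $R=\TT$
is Hypothesis 8.1, and $m=1$ enters through Theorem 5.4 and Lemma 8.2. The
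summary in the introduction of \cite{KR} mentions neither; Appendix \ref{hyp}
explains why both are needed. Our proof of (2) uses neither. We also show that
the assumption on $\dim R$ can be dropped from (3) (Proposition
\ref{converse}), which answers the question raised after
\cite[Theorem 8.8]{KR}.

The proof compares three subspaces of $V$, viewed as the tangent space of weight
space. Let $V_0$ consist of the vectors that act as zero on $M$, and let
$V_\TT$ and $V_R$ be the images of the tangent spaces of $\TT$ and $R$. We show
that
\begin{equation}\label{chain}
V_0\subset V_\TT\subset V_R=\ker\Phi,\qquad \dim V_\TT\ge r-l_0,
\end{equation}
and that if $\dim V_\TT=r-l_0$, then $V_0=V_\TT$ and $M$ is free over
$\ext(V/V_0)$. The equality $V_R=\ker\Phi$ is Poitou--Tate duality. The rest
comes from differentiating the equation $x=dh+hd$ of a null-homotopy. If $R$ is
smooth of dimension $r-l_0$, then $\dim V_R\le r-l_0$, so the three spaces
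coincide and (2) follows.

We close with some comments on the method and on earlier work.

\begin{itemize}
\item In \cite{KR}, generation is obtained in several steps. A dimension bound
gives $R=\TT$; the Calegari--Geraghty lemma \cite{CG} and multiplicity one show
that Hida's complex resolves a complete intersection; then the Yoneda action on
its Ext groups is computed. Section \ref{generation} replaces all of these steps
by one identity and a count of dimensions.

\item For (1) we keep the description of Hida's complex as a Koszul complex. It
is due to Hansen and Thorne \cite[Theorem 4.9]{HT}; see also
\cite[Theorem 5.4]{KR} and \cite{BGW}. We prove it in a few lines. What we avoid
is the identification of $\Sel$ with the space of relations of $R$, compatibly
with $\Phi$, which \cite{KR} takes from the proof of \cite[Theorem 4.13]{HT}.
It is enough to compare kernels. In the smooth case such a comparison is
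sketched in \cite[\S8.4]{KR}, following \cite{Ven}.

\item The closest precedent for Section \ref{generation} is the work of
Brochard, Iyengar and Khare \cite{BIK}, surveyed in \cite[\S2]{Iy}. They use
actions up to homotopy to force a minimal complex to have binomial ranks. We
claim no novelty for this principle as commutative algebra; our point is that
the operators it produces are the derived diamond operators. Anticommutation
relations of the same shape occur in \cite[\S15]{GV} and
\cite[Appendix A]{KR}.

\item The Galois cohomology of Section \ref{galois} is standard; compare
\cite[Proposition 3.10]{HT} and \cite[\S7]{KR}. We include the proofs. No result
of \cite{KR} or \cite{HT} is used in Sections \ref{generation}--\ref{action}.
For a different action, constructed by patching, see \cite{GV,Molin}.
\end{itemize}

\subsection{Notation and standing assumptions}\label{notation}

Let $\mathrm G$ be a split connected reductive group over $\Q$, with Borel
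subgroup $\mathrm B=\mathrm{TU}$ and dual group
$\check{\mathrm G}\supset\check{\mathrm B}=\check{\mathrm T}\check{\mathrm U}$.
Let $p$ be an odd prime and $E$ a large finite extension of $\Qp$, with ring of
integers $\OO$. We write $\fg,\fb,\ft,\fu$ for the Lie algebras over $E$ of
the four dual groups, and $\fz$ for the centre of $\fg$. Let $K_\infty$ be
maximal compact in $\mathrm G(\R)$, and $Z$ the identity component of the centre
of $\mathrm G(\R)$. Put
\[
r=\rk\mathrm T,\qquad l_0=\rk\mathrm G(\R)-\rk K_\infty Z,\qquad
2q_0+l_0=\dim\mathrm G(\R)/K_\infty Z.
\]

Fix a neat level $K^p$, hyperspecial outside a finite set of primes $S\ni p$.
For $1\le b\le c$, let $I(b,c)\subset\mathrm G(\Zp)$ be the group of elements
lying in $\mathrm U$ modulo $p^b$ and in $\mathrm B$ modulo $p^c$. Let $Y_{b,c}$
be the arithmetic manifold of level $K^pI(b,c)$, and put
$Y=Y_{1,1}$.\footnote{The conventions of \cite{KR} concerning the centre (in
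$l_0$, in the level at $p$ and in the oddness formula) are adapted to semisimple
groups. Ours give the same $M$ and $l_0$ in that case and remain valid when
$\fz\ne0$.}

Let $\Gamma\cong\Zp^r$ be the pro-$p$ part of $\mathrm T(\Zp)$, and let
$\Lambda\cong E[[X_1,\dots,X_r]]$ be the completion of $\OO[[\Gamma]][1/p]$ at
the augmentation ideal. Its maximal ideal is $\m$. For a local $E$-algebra $A$
with residue field $E$, put $\Tan(A)=\mathrm{Der}_E(A,E)=(\m_A/\m_A^2)^\vee$.
Thus
\[ V=\Hom_{\mathrm{cts}}(\Gamma,E)=\Tan(\Lambda). \]
For a local $\Lambda$-algebra $A$ with residue field $E$, we write $V_A$ for the
image of $\Tan(A)\to V$. Finally, $\omega$ is the cyclotomic character and
$h^i=\dim_EH^i$.

As in \cite{KR}, $\pi$ is cuspidal, tempered and cohomological for trivial
coefficients. At $p$ it is ordinary and unramified, with regular Satake
parameter. The subscript $\pi$ denotes the generalized eigenspace for its
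ordinary system of Hecke eigenvalues. We work in the setting of that paper, of
which we need only the following features.

\begin{enumerate}
\item[(H1)] For some $m\ge1$ we have
$\dim H^{q_0+i}(Y,E)_\pi=m\binom{l_0}{i}$ for all $i\in\Z$, and the Hecke
operators act on these spaces by scalars.

\item[(H2)] The representation $\rho:\Gal_{\Q,S}\to\check{\mathrm G}(E)$ attached
to $\pi$ exists and has the following properties.
\begin{enumerate}
\item At $p$ it is crystalline and takes values in $\check{\mathrm B}(E)$. If
$\chi$ is its projection to $\check{\mathrm T}(E)$, then for each simple root
$\alpha$ the character $\alpha\circ\chi$ is $\omega$ times a nontrivial
unramified character.
\item It is generic at each $q\in S\setminus\{p\}$: $H^2(\Q_q,\fg)=0$.
\item It is irreducible and odd, so that $H^0(\Q,\fg)=\fz$ and
$h^0(\R,\fg)=\dim\fu+l_0+\dim\fz$.
\end{enumerate}

\item[(H3)] There is a homomorphism of $\Lambda$-algebras $R\to\TT$. (These
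rings are defined in Sections \ref{galois} and \ref{hida}.)
\end{enumerate}

Property (H1) is the classical description of tempered cuspidal cohomology
\cite[III.5.1]{BW}; see \cite[Proposition 4.2]{HT} for $\mathrm{GL}_n$.
Assumption (H2) is Conjecture 7.1 of \cite{KR}. Assumption (H3) is
local--global compatibility in the Hida family. In \cite{KR} it is part of
Hypothesis 8.1, and it is implicit in Lemma 8.7, where that hypothesis is
deduced from smoothness.

\subsection{Outline of the paper}

Section \ref{hida} recalls Hida's complex and computes the derived diamond
operators on it. Section \ref{generation} contains the homotopy argument and
does not involve Galois representations. Section \ref{galois} defines $\Phi$ and
finds its kernel. Section \ref{action} proves the theorem. Appendix \ref{hyp}
discusses the hypotheses of (1) and (3).

\section{Recollections on Hida's complex and derived diamond operators}
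\label{hida}

\subsection{The ordinary complex}

The covering $Y_{c,c}\to Y_{1,c}$ is Galois with group
$\Gamma_c=\Gamma/\Gamma^{p^{c-1}}$. Put $\Lambda_c=(\OO/p^c)[\Gamma_c]$. The
Hecke operators we use are the spherical ones outside $S$ and the double cosets
of dominant elements $t\in\mathrm T(\Qp)$. Ordinary parts are taken with respect
to a strictly dominant $t$.

Hida's control theorem \cite{Hida95}, in the form given by Khare and Thorne
\cite[Proposition 6.6]{KT}, provides a bounded complex $P$ of finite free
$\OO[[\Gamma]]$-modules, on which the Hecke operators act up to homotopy, and
compatible Hecke-equivariant homotopy equivalences
\begin{equation}\label{control}
P\otimes_{\OO[[\Gamma]]}\Lambda_c\simeq C_\bullet(Y_{c,c},\OO/p^c)_{\ord}.
\end{equation}

These references treat groups of type $A$, so we recall why the construction
works for any split group. By the Iwahori decomposition, $I(b,c)tI(b,c)$ is the
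disjoint union of the cosets $utI(b,c)$ with
$u\in\mathrm U(\Zp)/t\mathrm U(\Zp)t^{-1}$. Hence the operators commute with one
another and with change of level. For strictly dominant $t$ it also gives
$I(b,c)tI(b,c+1)=I(b,c+1)tI(b,c+1)$. So the operator at level $(b,c+1)$ factors
through level $(b,c)$, and ordinary parts do not depend on $c\ge b$.

The right side of \eqref{control} is a perfect complex, because $Y_{1,c}$ has
the homotopy type of a finite complex. Let $P_c$ be a minimal representative.
Then $P_{c+1}\otimes\Lambda_c$ represents the ordinary chains of $Y_{c,c+1}$, so
it is homotopy equivalent, hence isomorphic, to $P_c$. One takes
$P=\varprojlim P_c$. The Hecke action passes to the limit since the $P_c$ are
finite.

The Hecke operators generate a finite $\Lambda$-algebra of endomorphisms of
$P\otimes\Lambda$ up to homotopy. This algebra is a product of local rings, and
$\TT$ is the factor belonging to $\pi$. Let $F$ be a minimal complex
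representing the corresponding summand of $P\otimes\Lambda$, with degrees
lowered by $q_0$. Let $C=\Hom_\Lambda(F,\Lambda)$, with differential $d$.
Minimality means that $dC\subset\m C$. Therefore \eqref{control} and (H1) give
\begin{equation}\label{facts}
C^i/\m C^i=M^i,\qquad \rk F_i=m\binom{l_0}{i},\qquad \m_\TT M=0.
\end{equation}

\subsection{Derived diamond operators as derivatives}

Let $v\in V$ take values in $\OO$. For $c>n$, its reduction modulo $p^n$ factors
through $\Gamma_c$ and defines a class in $H^1(Y_{1,c},\OO/p^n)$. Cup product
with this class gives an operator on
$H^*(Y_{1,c},\OO/p^n)_{\ord}=H^*(Y,\OO/p^n)_{\ord}$. Passing to the limit in $n$
and inverting $p$ gives the \emph{derived diamond operator}
$\partial_v:M^i\to M^{i+1}$, which extends $E$-linearly to all $v\in V$. Being
cup products with classes of degree one, these operators anticommute and define
an action of $\ext V$.

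Fix bases of the $C^i$. If $a$ is a matrix over $\Lambda$, let $\bar a$ be its
reduction modulo $\m$, and let $v(a)$ be the result of applying the derivation
$v:\Lambda\to E$ to each entry.

\begin{lem}\label{derivative}
We have $\partial_v=v(d)$, up to a sign that depends only on conventions and that
we ignore.
\end{lem}

\begin{proof}
We may assume that $v$ takes values in $\OO$. Let $\gamma\in\Gamma$ act on the
dual numbers $\OO[\epsilon]$ by $1+v(\gamma)\epsilon$. The extension
$0\to\OO\epsilon\to\OO[\epsilon]\to\OO\to0$ has class $v$. So, modulo $p^n$, cup
product with $v$ is the connecting map for the corresponding local systems on
$Y_{1,c}$. By \eqref{control}, their ordinary cohomology and this connecting map
are computed by $\Hom_{\OO[[\Gamma]]}(P,-)$. Pass to the limit, invert $p$ and
take the $\pi$-part. We find that $\partial_v$ is the connecting map of
\[ 0\lra M\epsilon\lra C\otimes_\Lambda E[\epsilon]\lra M\lra0, \]
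where $f\in\Lambda$ acts on $E[\epsilon]$ as $\bar f+v(f)\epsilon$. The
differential of the middle complex is $\bar d+v(d)\epsilon=v(d)\epsilon$.
\end{proof}

\section{Generation from the lowest degree}\label{generation}

\begin{lem}\label{homotopy}
Let $x\in\m$ have its image in $\m_\TT^2$. There is an endomorphism $h_x$ of $M$
of degree $-1$ such that
\[ \partial_vh_x+h_x\partial_v=v(x)\cdot\mathrm{id}_M
\qquad\text{for all }v\in V. \]
\end{lem}

\begin{proof}
The ring $\TT$ acts on $C$ up to homotopy. So there are chain maps $a_k,b_k$
representing elements of $\m_\TT$, and a map $h$ of degree $-1$, with
\[ x\cdot\mathrm{id}_C=dh+hd+\sum_ka_kb_k. \]
By \eqref{facts}, $\bar d=\bar a_k=\bar b_k=0$. Applying $v$ and the Leibniz rule
gives $v(x)\cdot\mathrm{id}_M=v(d)\bar h+\bar h\,v(d)$. Take $h_x=\bar h$.
\end{proof}

\begin{prop}\label{free}
We have $V_0\subset V_\TT$ and $\dim V_\TT\ge r-l_0$. If $\dim V_\TT=r-l_0$, then
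$V_0=V_\TT$, and the map $\ext(V/V_0)\otimes_EM^0\to M$ is an isomorphism.
\end{prop}

\begin{proof}
Choose $x_1,\dots,x_s\in\m$ representing a basis of the kernel of
$\m/\m^2\to\m_\TT/\m_\TT^2$. By duality, $V_\TT$ is the set of $v$ with
$v(x_j)=0$ for all $j$, and it has dimension $r-s$. Lemma \ref{homotopy} shows
at once that $V_0\subset V_\TT$.

Choose $v_1,\dots,v_s\in V$ with $v_i(x_j)=\delta_{ij}$, and put
$\partial_i=\partial_{v_i}$ and $h_j=h_{x_j}$. Then
\[ h_j\partial_i+\partial_ih_j=\delta_{ij},\qquad h_jM^0=0, \]
the second equation because $M^{-1}=0$. For $\sigma\subset\{1,\dots,s\}$, let
$\partial_\sigma$ and $h_\sigma$ be the products, in increasing order, of the
operators indexed by $\sigma$. Let $y\in M^0$. Moving $h_j$ to the right, we see
that $h_j\partial_\sigma y$ is $\pm\partial_{\sigma\setminus\{j\}}y$ if
$j\in\sigma$, and is $0$ otherwise. So if $|\tau|=|\sigma|$, then
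$h_\tau\partial_\sigma y$ is $\pm y$ for $\tau=\sigma$ and $0$ for
$\tau\ne\sigma$. It follows that
\begin{equation}\label{inj}
\bigoplus_{|\sigma|=k}M^0\lra M^k,\qquad
(y_\sigma)\longmapsto\sum_\sigma\partial_\sigma y_\sigma,
\end{equation}
is injective. Its source and target have dimensions $m\binom sk$ and
$m\binom{l_0}k$. Taking $k=1$ gives $s\le l_0$.

Suppose that $s=l_0$. Then \eqref{inj} is bijective for every $k$, and it
remains to show that each $v\in V_\TT$ acts as zero. By Lemma \ref{homotopy},
$\partial_v$ anticommutes with every $h_j$. Given $y\in M^0$, write
$\partial_vy=\sum_j\partial_jy_j$ with $y_j\in M^0$. Then
\[ y_j=h_j\partial_vy=-\partial_vh_jy=0. \]
So $\partial_v$ kills $M^0$. As it anticommutes with the $\partial_i$, it kills
every $\partial_\sigma M^0$, and these span $M$.
\end{proof}

\section{Galois cohomology and the map $\Phi$}\label{galois}

Besides local duality and the local Euler characteristic formula, we use the
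following results. For (PT) and (GW) see \cite[(8.6.10), (8.7.9)]{NSW}, and
\cite[Ch.~II]{FPR} for $p$-adic coefficients.

\begin{itemize}
\item[(BK)] If $W$ is a crystalline representation of $\Gal_{\Qp}$, then
$H^1_f(\Qp,W)$ and $H^1_f(\Qp,W^*(1))$ are exact annihilators. The dimension of
$H^1_f(\Qp,W)$ is $h^0(\Qp,W)$ plus the number of nonzero Hodge--Tate weights of
$W$ having the same sign as that of $\omega$. If $W$ is trivial, $H^1_f(\Qp,W)$
consists of the unramified classes \cite[\S3]{BK}.

\item[(PT)] The images of $H^1(\Gal_{\Q,S},\fg)$ and
$H^1(\Gal_{\Q,S},\fg^*(1))$ in the sums of the local groups over $q\in S$ are
exact annihilators.

\item[(GW)] For subspaces $L_q\subset H^1(\Q_q,\fg)$, $q\in S$, the dimension of
the Selmer group minus that of the dual Selmer group is
\[ h^0(\Q,\fg)-h^0(\Q,\fg^*(1))-h^0(\R,\fg)
+\sum_{q\in S}\bigl(\dim L_q-h^0(\Q_q,\fg)\bigr). \]
\end{itemize}

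\subsection{The local condition at $p$}

The action on $\ft=\fb/\fu$ is trivial. Local class field theory and the
duality of tori therefore give a map
\[
\wt:H^1(\Qp,\fb)\lra H^1(\Qp,\ft)=\Hom(\Qp^\times,\ft)
\twoheadrightarrow\Hom(\Zp^\times,\ft)=V.
\]

\begin{lem}\label{local}
The group $H^1(\Qp,\fb)$ injects into $H^1(\Qp,\fg)$. The map $\wt$ is
surjective, and its kernel is $H^1_f(\Qp,\fg)$, which has dimension
$h^0(\Qp,\fg)+\dim\fu$. Moreover $H^0(\Qp,\fg^*(1))=0$.
\end{lem}

\begin{proof}
All cohomology in this proof is that of $\Gal_{\Qp}$. The constituents of $\fg$
are trivial or of the form $\alpha\circ\chi$ for a root $\alpha$, and
$\alpha\circ\chi$ agrees on inertia with $\omega^{\mathrm{ht}(\alpha)}$. By
(H2a), none of them is $\omega$, and those of $\fg/\fb$ are nontrivial. The
first fact gives $H^0(\fg^*(1))=0$ and, by duality, $H^2(\fu)=H^2(\fb)=0$. The
second gives $H^0(\fg/\fb)=0$, hence the injectivity and $h^0(\fb)=h^0(\fg)$.

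Since $H^2(\fu)=0$, the map $\wt$ is surjective. Since $H^2(\fb)=0$, we have
$h^1(\fb)=h^0(\fg)+\dim\fb$. So $\ker(\wt)$ has dimension $h^0(\fg)+\dim\fu$. By
(BK), $H^1_f(\fb)$ and $H^1_f(\fg)$ have this same dimension, and $H^1_f(\fb)$ is
contained in both $\ker(\wt)$ and $H^1_f(\fg)$. The three spaces therefore
coincide.
\end{proof}

\subsection{Deformation rings and Selmer groups}

The ring $R$ classifies deformations of $\rho$ to Artinian local $E$-algebras
that are unramified outside $S$ and, at $p$, are strictly equivalent to a
deformation with values in $\check{\mathrm B}$. Its tangent space consists of
the classes in $H^1(\Gal_{\Q,S},\fg)$ whose restriction at $p$ lies in
$H^1(\Qp,\fb)$; see \cite[\S4.1]{Pat}. The universal deformation of $\chi$,
divided by $\chi$ and restricted to $\Zp^\times$, corresponds to a character
$\Gamma\to R^\times$. This makes $R$ a $\Lambda$-algebra, and by construction
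the map $\Tan(R)\to V$ is $\wt\circ\res_p$.

Let $H^1_f(\fg)\subset H^1(\Gal_{\Q,S},\fg)$ be the Selmer group for the
conditions $L_p=H^1_f(\Qp,\fg)$ and $L_q=H^1(\Q_q,\fg)$ for $q\ne p$. It is the
tangent space of $R^{\crys}$, so it vanishes exactly when $R^{\crys}=E$. Let
$\Sel\subset H^1(\Gal_{\Q,S},\fg^*(1))$ be the dual Selmer group. Define
\[
\Phi:V\lra\Sel^\vee,\qquad
\Phi(v)(\xi)=\langle\beta,\res_p\xi\rangle\quad
\text{for any }\beta\in H^1(\Qp,\fb)\text{ with }\wt(\beta)=v.
\]
This is well defined by Lemma \ref{local}, and it is the map of \cite{KR}.

The \emph{ordinary dual Selmer group} $\Sel_{\ord}\subset\Sel$ consists of the
classes orthogonal at $p$ to $H^1(\Qp,\fb)$. It is dual to the obstruction group
of the ordinary deformation problem, whose vanishing is the form in which
\cite[Conjecture 8.6]{KR} states smoothness.

\begin{prop}\label{kernel}
The sequence
\[
0\lra H^1_f(\fg)\lra\Tan(R)\lra V\stackrel{\Phi}{\lra}\Sel^\vee
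\lra\Sel_{\ord}^\vee\lra0
\]
is exact; in particular $\ker\Phi=V_R$. Moreover
\[
\dim\Sel=l_0+\dim H^1_f(\fg),\qquad
\dim\Tan(R)=r-l_0+\dim\Sel_{\ord}.
\]
\end{prop}

\begin{proof}
Exactness at the first two terms is Lemma \ref{local}, and at the last two it is
the definition of $\Sel_{\ord}$. For the middle term, let
$\mathcal G\subset\bigoplus_{q\in S}H^1(\Q_q,\fg)$ be the image of the global
classes, and let $\mathcal L=\bigoplus L_q$. By (PT), the local image of $\Sel$
is $\mathcal G^\perp\cap\mathcal L^\perp=(\mathcal G+\mathcal L)^\perp$. So for
$\beta\in H^1(\Qp,\fb)$ we have $\Phi(\wt\,\beta)=0$ if and only if
$\beta\in\mathcal G+\mathcal L$. This means that some global class restricts at
$p$ to an element of $\beta+L_p$. As $L_p=\ker(\wt)$, it means that
$\wt\,\beta\in V_R$.

In (GW), the primes $q\ne p$ contribute $h^2(\Q_q,\fg)=0$. By Lemma \ref{local},
$p$ contributes $\dim\fu$, and $h^0(\Q,\fg^*(1))=0$. By (H2c), the remaining
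terms add up to $-\dim\fu-l_0$. This gives the first formula. The second follows
from it and the exact sequence.
\end{proof}

\section{The derived diamond action and the dual Selmer group}\label{action}

Assumption (H3) gives $V_\TT\subset V_R$. With Propositions \ref{free} and
\ref{kernel}, this proves \eqref{chain}.

\subsection{Smoothness implies factorization and generation}

\begin{proof}[Proof of part {\rm(2)} of the Theorem]
Under either hypothesis $\dim\Tan(R)=r-l_0$; in the second case this is
Proposition \ref{kernel}. Thus
\[ r-l_0\le\dim V_\TT\le\dim V_R\le\dim\Tan(R)=r-l_0, \]
and equality holds throughout. So $\Tan(R)\to V$ is injective. By Proposition
\ref{kernel}, $H^1_f(\fg)=0$ and $\dim\Sel=l_0$. By Proposition \ref{free},
$V_0=V_\TT=V_R=\ker\Phi$. This space has codimension $l_0$, so $\Phi$ identifies
$V/V_0$ with $\Sel^\vee$. The last assertion of Proposition \ref{free} completes
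the proof.
\end{proof}

\subsection{The expected dimension implies factorization}

Without smoothness, we need another reason for the equality $V_0=V_\TT$. We use
a standard acyclicity lemma (compare \cite[Lemma 6.2]{CG}), which we apply both
to $F$ and to a Koszul complex.

\begin{lem}\label{acyclic}
Let $\fa\subset\m$ be an ideal with $\dim\Lambda/\fa\le r-l_0$. Let $Q$ be a
complex of free $\Lambda$-modules in degrees $0,\dots,l_0$ whose homology is
killed by $\fa$. Then $H_i(Q)=0$ for $i>0$.
\end{lem}

\begin{proof}
As $\Lambda$ is Cohen--Macaulay, $\fa$ contains a regular sequence
$g_1,\dots,g_{l_0}$. Suppose that $H_j(Q)$ is the highest nonzero homology group.
Since $g_1$ kills it, the sequence $0\to Q\xrightarrow{g_1}Q\to Q/g_1Q\to0$ shows
that the highest nonzero homology group of $Q/g_1Q$ is
$H_{j+1}(Q/g_1Q)\cong H_j(Q)$. Repeating with $g_2,\dots,g_{l_0}$, we find that
$Q/(g_1,\dots,g_{l_0})Q$ has nonzero homology in degree $j+l_0$. Hence $j=0$.
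\end{proof}

\begin{prop}\label{koszul}
Suppose that $m=1$ and $\dim\TT\le r-l_0$. Then $\Lambda\to\TT$ is surjective
and $V_0=V_\TT$. Moreover, there is an isomorphism $M\cong\ext E^{l_0}$ under
which $\partial_v$ is exterior multiplication by $\theta(v)$, for a linear map
$\theta:V\to E^{l_0}$.
\end{prop}

\begin{proof}
By \eqref{facts}, the differential $F_1\to F_0$ is a row
$(f_1,\dots,f_{l_0})$ of elements of $\m$. Let $J$ be the ideal they generate
and $K$ their Koszul complex. Let $\fa=\ker(\Lambda\to\TT)$. Since $\TT$ is
finite over $\Lambda$, we have $\dim\Lambda/\fa=\dim\TT\le r-l_0$.

The ideal $\fa$ kills $H_*(F)$, and in particular $H_0(F)=\Lambda/J$. So
$\fa\subset J$, and $\fa$ also kills $H_*(K)$. By Lemma \ref{acyclic}, $F$ and
$K$ are both minimal free resolutions of $\Lambda/J$. Hence $F\cong K$. The ring
of endomorphisms of $F$ up to homotopy is $\End_\Lambda(\Lambda/J)=\Lambda/J$,
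so $\TT=\Lambda/J$.

Now $C\cong\ext\Lambda^{l_0}$, and $d$ is exterior multiplication by
$(f_1,\dots,f_{l_0})$. By Lemma \ref{derivative}, $\partial_v$ is exterior
multiplication by $\theta(v)=(v(f_1),\dots,v(f_{l_0}))$. Therefore
$V_0=\ker\theta=\Tan(\Lambda/J)=V_\TT$.
\end{proof}

\begin{proof}[Proof of parts {\rm(1)} and {\rm(3)} of the Theorem]
Since $R=\TT$, Propositions \ref{koszul} and \ref{kernel} give
\[ \ker\theta=V_0=V_\TT=V_R=\ker\Phi. \]
So the action factors through $\ext\Phi$. As $\Lambda\to R$ is surjective,
$\Tan(R)\to V$ is injective; hence $H^1_f(\fg)=0$ and $\dim\Sel=l_0$. The maps
$\Phi$ and $\theta$ thus have the same kernel and targets of the same dimension.
Choose an isomorphism $\iota:\Sel^\vee\to E^{l_0}$ with $\iota\Phi=\theta$; it is
uniquely determined on the image of $\Phi$. Through $\iota$, the space
$M\cong\ext E^{l_0}$ is free of rank one over $\ext\Sel^\vee$. This proves (1).

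If the derived diamond operators generate $M$ from $M^0$, then $\theta$ is
surjective. So $\dim\Tan(R)=\dim\ker\theta=r-l_0=\dim R$, and $R$ is smooth.
This proves (3).
\end{proof}

\appendix

\section{On the hypotheses of parts (1) and (3)}\label{hyp}

Nothing in this appendix is needed for the Theorem.

\begin{rem}[The hypothesis $R=\TT$]
Suppose only that $m=1$, $\dim R=r-l_0$ and $R^{\crys}=E$. Then
$\Tan(R)\to V$ is injective, and $\dim\TT\le\dim R$ because $\TT$ is finite over
$R$. By Proposition \ref{koszul}, $V_0=V_\TT$. So the action factors through
$\Phi$ \emph{if and only if} $\Tan(\TT)\to\Tan(R)$ is bijective. Thus $R=\TT$ is
needed only to first order, but to first order it is necessary. It is not a
formal consequence of the other hypotheses, as the model $r=l_0=1$,
$F=[\Lambda\xrightarrow{X_1}\Lambda]$, $R=\Lambda/(X_1^2)$ shows.
\end{rem}

\begin{rem}[The hypothesis $m=1$]
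Take $r=2$ and $l_0=1$, let $F$ be $\Lambda^2\to\Lambda^2$ with matrix
$\mathrm{diag}(X_1,X_2)$, and let $R=\TT=\Lambda/(X_1X_2)$. Then \eqref{facts}
holds with $m=2$, and $\dim R=r-l_0$. But $V_0=0$ and $V_R=V$. So some
multiplicity assumption is needed to deduce (1) from these data. This example
and the previous one are algebraic models, and we do not claim that they occur
in arithmetic.
\end{rem}

Finally, the dimension hypothesis can be removed from part (3).

\begin{prop}\label{converse}
Suppose that $m=1$ and that the derived diamond operators generate $M$ from
$M^0$. Then $\TT$ is smooth of dimension $r-l_0$. In particular, so is $R$ if
$R=\TT$.
\end{prop}

\begin{proof}
Let $y$ span $M^0$. If $\partial_vy=0$, then $\partial_v=0$, by generation and
anticommutativity. So $V/V_0\cong M^1$ has dimension $l_0$, and the surjection
$\ext(V/V_0)\to M$ is bijective by a count of dimensions. Choose coordinates on
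$\Lambda$ so that $V_0$ is the annihilator of $X_1,\dots,X_{l_0}$. By Lemma
\ref{derivative}, in suitable bases the differential of $F$ is congruent modulo
$\m^2$ to the Koszul differential $\delta$ of $X_1,\dots,X_{l_0}$.

Let $z\in\m^nF_i$ be a cycle, with $i>0$. Its homogeneous part of degree $n$ is
killed by $\delta$, so it equals $\delta w$ with $w$ homogeneous of degree $n-1$
(and $w=0$ if $n=0$). Subtracting the boundary of $w$ moves $z$ into
$\m^{n+1}F_i$. Repeating, and using the completeness of $\Lambda$, we see that
$z$ is a boundary. Thus $F$ resolves $\Lambda/J$, where $J$ is generated by $l_0$
elements with linear terms $X_1,\dots,X_{l_0}$. As in Proposition \ref{koszul},
$\TT=\Lambda/J$, which is a power series ring in $r-l_0$ variables.
\end{proof}

\end{document}
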